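\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

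\title[Projective covers in big module categories]{Projective covers and locality of extensions\\ in big module categories for $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple weight module for a quasi-lisse simple affine $W$-algebra $\cW_k(\fg,f)$ has a projective cover of finite length. The simple Lie algebra $\fg$ and the nilpotent element $f$ are arbitrary, and the level need not be admissible. The main tool is a locality theorem that holds for every strongly finitely generated vertex operator superalgebra of CFT type. A simple weight module is lower bounded for a non-empty polyhedron of Hamiltonians, and we show that in a finite-length module with simple head, the polyhedron of each composition factor meets that of the head. In particular, every non-split extension of simple weight modules is lower bounded for some Hamiltonian. For any simple self-contragredient quasi-lisse vertex operator algebra, this reduces the existence of projective covers to a property of twisted Zhu algebras, which we then verify for finite $W$-algebras.
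\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $C_2$-cofinite vertex operator algebra has finitely many simple modules, and each of them has a projective cover \cite{Hu}. Affine vertex algebras at non-integral admissible levels, and most of their quantum Hamiltonian reductions, are not $C_2$-cofinite. For these algebras one studies weight modules. Such a module is graded by conformal weight and by the zero-modes of some weight-one fields, and its joint weight spaces are finite dimensional. Its conformal weights can be unbounded in both directions, so Zhu's algebra does not control it.

Creutzig, McRae and Yang \cite{CMY} determined this ``big'' category, including its projective objects and its rigid tensor structure, for two series of subregular $W$-algebras in type $A$. They used the realization of those algebras as simple current extensions of a singlet algebra tensored with a Heisenberg algebra. They also pointed out that at general admissible levels even the abelian structure is open. The first question is whether projective modules exist at all. We show that they do for every quasi-lisse simple $W$-algebra, and that their composition factors obey a convex-geometric rule which is not special to $W$-algebras.

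\subsection{General results}

Let $V$ be a strongly finitely generated vertex operator superalgebra of CFT type. Let $\ft$ be a space of commuting weight-one fields with diagonalizable zero-modes, and let $E$ be its real form (see Section \ref{subsec:weight}). Each $x\in E$ gives a Hamiltonian $L(0)-x(0)$. For a weight module $X$ set
\[
\Pi(X)=\{x\in E\mid L(0)-x(0)\text{ is bounded below on }X\}.
\]
If $X$ is simple, then $\Pi(X)$ is a non-empty polyhedron. Our first main result, Theorem \ref{thm:locality}, states that if $X$ has finite length and simple head $M$, then
\[
\Pi(M)\cap\Pi(N)\neq\emptyset\qquad\text{for every composition factor }N\text{ of }X.
\]
The length of $X$ plays no role here, and $X$ itself need not be lower bounded for any Hamiltonian. It follows that all of $\Ext^1$ between simple weight modules is visible in categories of lower-bounded modules (Corollary \ref{cor:ext}).

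Now suppose $V$ is a simple self-contragredient quasi-lisse vertex operator algebra, and let $\cO_V$ be its category of finitely-generated weight modules. We prove:
\begin{itemize}
\item For each simple $M$, only finitely many simple modules occur in objects of $\cO_V$ with head $M$ (Theorem \ref{thm:finite}).
\item The category $\cO_V$ has enough projectives if and only if each torus reduction of each twisted Zhu algebra of $V$ has a smallest ideal of finite codimension (Theorem \ref{thm:criterion}).
\item This condition holds for every quasi-lisse simple $W$-algebra $\cW_k(\fg,f)$ at non-critical level. Thus every simple weight $\cW_k(\fg,f)$-module has a projective cover and an injective hull, both of finite length (Theorem \ref{thm:W}).
\end{itemize}

The proof of locality compares two rates of growth. Filter the algebra of modes by the conformal weights of the fields involved. In a simple module we find a product $u$ of modes, of a prescribed weight, whose powers raise the filtration at the maximal rate. Commutators lower the filtration, so $u$ cannot kill a vector in an essential extension, provided that an Artin--Rees estimate holds. The algebra of modes is not Noetherian, but we need the estimate only along one ray of weights, and there it follows from convexity.

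\subsection{Big module categories for \texorpdfstring{$W$}{W}-algebras}

The simple weight modules have been studied extensively. For affine Lie algebras they were classified by Futorny and Tsylke \cite{FT}. Kawasetsu and Ridout \cite{KR} classified the lower-bounded ones for affine vertex algebras, and Adamovi\'c, Kawasetsu and Ridout \cite{AKR} treated Bershadsky--Polyakov algebras. Proposition \ref{prop:polyhedron} below is modeled on the dichotomy between injective and locally nilpotent root vectors \cite{Fe,DMP} on which these classifications rest.

Much less is in the literature on non-simple modules. Projective covers were constructed for the $\beta\gamma$-vertex algebra in \cite{AW}, for the algebras of \cite{CMY}, and for $L_k(\mathfrak{sl}_2)$ at all admissible levels by Arakawa, Creutzig and Kawasetsu \cite{ACK}. The braided tensor category for $\mathfrak{sl}_2$ has since been identified in \cite{CL}. For $L_{-3/2}(\mathfrak{sl}_3)$, Loewy diagrams of projective modules were conjectured in \cite{CRR}.

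The closest earlier work is \cite{ACK}. It conjectures that simple weight modules for $L_k(\fg)$ have finite-length projective covers at every principal admissible level \cite[Conjecture 1.1(1)]{ACK}. This is the case $f=0$, $k$ admissible, of Theorem \ref{thm:W}. The approach of \cite{ACK} is to determine extensions of lower-bounded modules first and then to rule out further extensions, which is done there for $\mathfrak{sl}_2$. Theorem \ref{thm:locality} carries out the second step for all vertex operator superalgebras in our class. It needs neither root vectors, which a general $W$-algebra does not have, nor a free field realization.

\subsection{Quasi-lisse vertex operator algebras}

A vertex algebra is quasi-lisse if its associated variety has finitely many symplectic leaves \cite{AK}. Besides admissible levels, Theorem \ref{thm:W} therefore covers the non-admissible examples of \cite{AM}, where the highest-weight category can fail to be semisimple \cite{KR}; see \cite{ADS} for the classification of quasi-lisse simple affine vertex algebras.

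We do not know whether the condition in Theorem \ref{thm:criterion} holds for every quasi-lisse algebra. For $W$-algebras we deduce it from Losev's theorem that holonomic modules over quantized symplectic resolutions have finite length \cite{Lo}. The idea of bounding the ideals of a Hamiltonian reduction by means of a holonomic bimodule also comes from \cite{Lo}. We do not compute the Loewy diagrams of the projective covers, and we make no claim about tensor structure.

\section{Preliminaries}

\subsection{Vertex operator superalgebras and weight modules}\label{subsec:weight}

Throughout, $V=\bigoplus_{\Delta\in\frac12\ZZ_{\geq0}}V_{(\Delta)}$ is a strongly finitely generated vertex operator superalgebra with $V_{(0)}=\CC\vac$. We fix a finite-dimensional vector space $\ft$ with a linear map to the even part of $V_{(1)}$. We assume that $h(0)h'=0$ for $h,h'\in\ft$, that each $h(0)$ is diagonalizable on $V$, and that the $\ft$-weights of $V$ are rational on a fixed rational form $\ft_\QQ$. Set $E=\ft_\QQ\otimes\RR$. The case $\ft=0$ is allowed.

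If $a\in V_{(\Delta)}$ has $\ft$-weight $\alpha$, we write $Y(a,z)=\sum_{n\in-\Delta+\ZZ}a(n)z^{-n-\Delta}$, and we write $a_{(j)}b$ for the usual products in $V$. We say that the mode $a(n)$ has \emph{degree} $\Delta$ and \emph{weight} $\alpha+n$. The weight is viewed as an affine function on $E$. The weights of all modes generate a lattice $\Gamma$ of rational affine functions, which contains the constant function $1$.

\begin{defi}
A \emph{graded module} is a weak $V$-module $X=\bigoplus_\nu X_\nu$, where $\nu$ runs over complex affine functions on $\ft$, such that:
\begin{enumerate}
\item A mode of weight $\gamma$ maps $X_\nu$ to $X_{\nu+\gamma}$, and $h(0)$ acts on $X_\nu$ by $\nu(h)-\nu(0)$.
\item For each $\nu$, we have $X_{\nu+n}=0$ for all sufficiently large $n\in\ZZ$.
\end{enumerate}
The operator $\zeta$ which acts on $X_\nu$ by $L(0)+\nu(0)$ is a module endomorphism. A \emph{weight module} is a graded module such that all $X_\nu$ are finite dimensional and $\zeta$ is locally nilpotent. We write $\cO_V$ for the category of finitely-generated weight modules.
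\end{defi}

In a weight module, $X_\nu$ is a joint generalized eigenspace for $\ft$ and $L(0)$. Thus weight modules are the strongly weight-graded modules of \cite{CMY}. The more flexible notion of graded module is needed for universal constructions. A graded module is \emph{simple} if it has no non-zero proper graded submodule. Every graded module is a direct sum of submodules supported on single cosets of $\Gamma$.

For $x\in E$, a graded module $X$ is \emph{$x$-positive} if $\re\nu(x)$ is bounded above on its support, and $\Pi(X)$ denotes the set of such $x$. If $X$ is $x$-positive and supported on one coset, its \emph{top space} at $x$ is the sum of those $X_\nu\neq0$ for which $\re\nu(x)$ is maximal.

Let $\cU$ be the enveloping algebra of the Lie superalgebra of modes. Let $F_p\subseteq\cU$ be the span of products of modes of total degree at most $p$, and let $F_p^\gamma$ be its component of weight $\gamma$. The commutator formula
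\begin{equation}\label{eqn:comm}
[a(m),b(n)]=\sum_{j\geq0}\binom{m+\Delta_a-1}{j}(a_{(j)}b)(m+n)
\end{equation}
shows that
\begin{equation}\label{eqn:filt}
[F_p,F_q]\subseteq F_{p+q-1}.
\end{equation}

Fix homogeneous strong generators $a^1,\dots,a^s$, of conformal weights $\Delta_i>0$ and $\ft$-weights $\alpha_i$. We call the $a^i(n)$ \emph{generating modes}, and a \emph{monomial} is a product of generating modes. A mode is \emph{positive at} $x$ if its weight has positive value at $x$. The zero sets of the non-constant weights of generating modes form a locally finite hyperplane arrangement in $E$, which we call \emph{the arrangement}.

\begin{lem}\label{lem:span}
Let $v$ be a vector in a weak module, and fix a total order on the generating modes. Then $F_p^\gamma v$ is spanned by the vectors $mv$, where $m$ is an ordered monomial of weight $\gamma$ and degree at most $p$.
\end{lem}
\begin{proof}
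By the formula for normally ordered products, a mode of $a^{i_1}_{(-j_1)}\cdots a^{i_r}_{(-j_r)}\vac$ acts on any given vector as a finite linear combination of monomials of the same weight and of degree $\Delta_{i_1}+\dots+\Delta_{i_r}$. This degree is at most the conformal weight of the element. So $F^\gamma_pv$ is spanned by monomials, and we reorder them using \eqref{eqn:filt} and induction on $p$.
\end{proof}

It follows that $R_v=\bigoplus_p F_pv/F_{<p}v$ is a quotient of the free supercommutative algebra on the generating modes. If $v$ is homogeneous, then $R_v$ has the same weights as $\cU v$, up to a shift by the weight of $v$.

\begin{defi}
A monomial $u$ of degree $p$ is \emph{free on} $v$ if its image in $R_v$ is not nilpotent, that is, if $u^nv\notin F_{<np}v$ for all $n$.
\end{defi}

A free monomial contains only even modes. If $u$ is even of degree $p$ and $uv=0$, then \eqref{eqn:filt} gives
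\begin{equation}\label{eqn:slow}
u^nbv=(\ad u)^n(b)\,v\in F_{n(p-1)+c}\,v\qquad\text{for all }b\in F_c.
\end{equation}

\subsection{Universal modules and twisted Zhu algebras}\label{subsec:zhu}

In this subsection $V$ has no odd part. A \emph{region} is a set of the form
\begin{equation}\label{eqn:region}
\Sigma=\{\nu\in\nu_0+\Gamma\mid\re\nu(x_i)\leq e\text{ for some }i\},
\end{equation}
where $x_1,\dots,x_l\in E$ are rational and $e\in\RR$.

Fix $\nu\in\Sigma$. Let $Q=Q(\Sigma,\nu)$ be the quotient of $\cU$ by the common annihilator of all $X_\nu$, where $X$ runs over the graded modules with support in $\Sigma$. The support condition makes lower truncation uniform in $X$. Hence $Q$ is itself a graded module with support in $\Sigma$, generated by a vector $q$ of weight $\nu$, and it represents the functor $X\mapsto X_\nu$ on such modules. The space $B=B(\Sigma,\nu)=Q_\nu$ is a quotient algebra of the weight-zero part of $\cU$. It acts on every $X_\nu$, and on $Q$ from the right.

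If $Y$ is a $B$-module, then $Q\otimes_BY$ is generated by its $\nu$-component, which is $Y$. If $Y$ is simple, this module has a unique simple graded quotient. In this way simple $B$-modules correspond bijectively to simple graded modules $N$ with support in $\Sigma$ and $N_\nu\neq0$.

\begin{lem}\label{lem:noeth}
The algebra $B$ is Noetherian and of countable dimension, and its Jacobson radical is nilpotent. For each $\nu'$ there are finitely many monomials $m_i$ with $Q_{\nu'}=\sum_i m_iQ_\nu$.
\end{lem}
\begin{proof}
Let $\beta=\nu'-\nu$, and consider a monomial of weight $\beta$ which is non-zero in $R_q$. Suppose it contains a mode of weight $\gamma$. Moving this mode to the right shows that $\nu+\gamma\in\Sigma$, and moving it to the left shows that $\nu+\beta-\gamma\in\Sigma$. Only finitely many generating modes satisfy both conditions.

In a polynomial ring on finitely many homogeneous variables, the weight-zero part is a finitely generated algebra and the weight-$\beta$ part is a finitely generated module over it. This proves the last assertion, and it shows that $\gr B$ is a finitely generated commutative algebra.So $B$ is Noetherian of countable dimension. The Jacobson radical of a $\CC$-algebra of countable dimension is nil, and a nil ideal of a Noetherian ring is nilpotent.
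\end{proof}

For rational $x$, let $A_x$ be the Zhu algebra for the Hamiltonian $H_x=L(0)-x(0)$ and the finite-order automorphism $g_x=e^{2\pi iH_x}$ \cite{DLM,DK,Ge}. (Li's $\Delta$-operator identifies it with the usual Zhu algebra for modules twisted by an inner automorphism.) We recall its standard properties.

The algebra $A_x$ acts on the top space of every $x$-positive module, through the modes whose weights vanish at $x$. Every $A_x$-module is the top space of a lower-bounded module, and $H_x$ is central in $A_x$. Let $X_V=\operatorname{Spec}V/C_2(V)$. For the filtration by degree, $\gr A_x$ is a Poisson quotient of the coordinate ring of the fixed-point scheme $X_V^{g_x}$.

For $\mu\in\ft^*$ we define the \emph{torus reduction}
\[
A_{x,\mu}=A_x^{\ft}\big/\big(h(0)-\mu(h)\mid h\in\ft\big),
\]
where $A_x^\ft$ is the centralizer of $\ft$. It equals $B(\Sigma,\nu)$ when $\nu$ has linear part $\mu$ and $\Sigma=\{\nu'\in\nu+\Gamma\mid\re\nu'(x)\leq\re\nu(x)\}$.

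\begin{prop}\label{prop:zhu}
Suppose $V$ is quasi-lisse. Then $A_x$ has finitely many prime ideals, and $A_{x,\mu}$ has finitely many finite-dimensional simple modules. In particular, the scalars by which $H_x$ acts on simple $A_x$-modules form a finite set $\cE_x$.
\end{prop}
\begin{proof}
Consider a filtered algebra whose associated graded algebra is commutative, finitely generated, and has finitely many symplectic leaves. By \cite{ES} and its appendix by Losev, it has finitely many prime ideals and finitely many finite-dimensional simple modules. So it is enough to know that $X_V^{g_x}$, and its Hamiltonian reduction by the torus $T$ generated by $\ft$, have finitely many leaves.

Partition each leaf of $X_V$ according to stabilizers in the diagonalizable group generated by $g_x$ and $T$. This gives finitely many symplectic strata. By averaging, the Hamiltonian vector fields of $g_x$-invariant functions span the tangent spaces of the $g_x$-fixed locus in each leaf. At a point of the zero fiber of the moment map with closed $T$-orbit, Luna's slice theorem shows that the Hamiltonian vector fields of invariant functions span the tangent space of the reduction of the stratum through that point. Both finiteness assertions follow.

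Finally, $H_x$ acts by a scalar on each simple $A_x$-module because $A_x$ has countable dimension. This scalar depends only on the annihilator of the module, which is prime.
\end{proof}

\section{Results for general vertex operator superalgebras}\label{sec:general}

In this section $V$ is as in Section \ref{subsec:weight}. We do not assume that it is simple or quasi-lisse.

\subsection{The polyhedron of a simple module}

\begin{prop}\label{prop:polyhedron}
Let $N$ be a simple graded module and $w\in N$ a non-zero homogeneous vector. Let $\Phi$ be the set of weights of generating modes that are free on $w$.
\begin{enumerate}
\item Every monomial that is free on $w$ acts injectively on $N$.
\item We have $\Pi(N)=\{x\in E\mid\gamma(x)\leq0\text{ for all }\gamma\in\Phi\}$. This is a non-empty rational polyhedron and a union of faces of the arrangement.
\item Let $\gamma$ be a non-zero rational affine function whose maximum on $\Pi(N)$ is $0$. Then there is a monomial, free on $w$, whose weight is a positive multiple of $\gamma$.
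\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $u$ be free on $w$, of degree $p$, and suppose $uv=0$ for a homogeneous $v\neq0$. By simplicity, $w\in F_cv$ and $v\in F_{c'}w$ for some $c$ and $c'$. Then \eqref{eqn:slow} gives $u^nw\in F_{n(p-1)+c+c'}w$. For $n>c+c'$ this contradicts freeness.

(2) By (1), the support of $N$ is stable under adding elements of $\Phi$. So if $N$ is $x$-positive, then $\gamma(x)\leq0$ for all $\gamma\in\Phi$. Conversely, suppose $x$ satisfies these inequalities. All but finitely many of the generating modes that are positive at $x$ kill $w$, and the others are nilpotent in $R_w$. So the weights of $R_w$ are bounded above at $x$, and $x\in\Pi(N)$.

For each $i$, the indices $n$ such that $a^i(n)$ is free on $w$ are bounded above. Thus at most $s$ of the inequalities suffice. If they had no solution, then by Farkas' lemma some positive integer would be a sum of elements of $\Phi$. The support of $N$ would be stable under adding this integer, contrary to condition (2) in the definition of a graded module.

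(3) Choose $y\in\Pi(N)$ with $\gamma(y)=0$. By Farkas' lemma, $\gamma$ is a non-negative rational combination of elements of $\Phi$ and the constant $-1$. Evaluating at $y$ shows that the constant does not occur. After rescaling $\gamma$, we may assume it is a sum of elements of $\Phi$. By (1), for each $n$ there is then a monomial $m_n$ of weight $n\gamma$ which is non-zero in $R_w$.

As in the proof of (2), only finitely many modes that are positive at $y$ occur in the $m_n$, and their exponents are bounded. Since the weight of $m_n$ vanishes at $y$, the values at $y$ of all modes occurring in the $m_n$ lie in a bounded interval. Hence only finitely many generating modes occur.

Pass to a subsequence $m_{n_1},m_{n_2},\dots$ along which the exponent of each mode is either constant or strictly increasing. The monomial $u=m_{n_2}/m_{n_1}$ has weight $(n_2-n_1)\gamma$, and every power of $u$ divides some $m_{n_j}$. So $u$ is free on $w$.
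\end{proof}

\subsection{Locality of extensions}

We first prove the Artin--Rees estimate mentioned in the introduction.

\begin{lem}\label{lem:AR}
Let $X$ be a graded module of finite length, and let $N=\cU w$ be a submodule generated by a homogeneous vector. Let $\gamma\in\Gamma$, and assume that for each composition factor $M$ of $X/N$ there is a point $x\in\Pi(M)$ with $\gamma(x)>0$. Then for each homogeneous $v\in X$ and each $\beta\in\Gamma$, there are constants $c$ and $n_0$ such that
\[
F_r^{\beta+n\gamma}v\subseteq F_{r+c}w\qquad\text{for all }r\text{ and all }n\geq n_0.
\]
\end{lem}
\begin{proof}
Choose graded submodules $N=X_0\subset X_1\subset\dots\subset X_t=X$ with simple successive quotients. We use induction on the least $j$ such that $v\in X_j$. If $j=0$, then $v\in F_cw$ for some $c$ and the claim is clear.

For $j>0$, choose $x\in\Pi(X_j/X_{j-1})$ with $\gamma(x)>0$. There is a $D>0$ such that every homogeneous operator whose weight has value at least $D$ at $x$ maps $v$ into $X_{j-1}$.

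Let $S$ be the set of monomials $m'$ with the following properties: all modes in $m'$ are positive at $x$; the weight of $m'$ has value at least $D$ at $x$; no proper right factor of $m'$ has this property; and $m'v\neq0$. The set $S$ is finite. Indeed, the positive values of generating modes at $x$ form a discrete set bounded away from $0$, so there are finitely many choices for $m'$ with its leftmost mode deleted. By lower truncation, each of these leaves finitely many choices for the leftmost mode.

Now apply Lemma \ref{lem:span}, ordering the modes so that those positive at $x$ stand on the right. For large $n$ we have $(\beta+n\gamma)(x)\geq D$. Then an ordered monomial of weight $\beta+n\gamma$ either kills $v$ or has a right factor in $S$. Therefore
\[
F_r^{\beta+n\gamma}v\subseteq\sum_{m'\in S}F_r^{\beta-\operatorname{wt}m'+n\gamma}\,m'v .
\]
The induction hypothesis applies to each of the finitely many vectors $m'v\in X_{j-1}$.
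\end{proof}

\begin{prop}\label{prop:key}
Let $X$ be a graded module of finite length with simple socle $N$. Let $\gamma$ be a non-zero rational affine function whose maximum on $\Pi(N)$ is $0$. Assume that $\gamma$ takes a positive value on $\Pi(M)$ for each composition factor $M$ of $X/N$. Then $X$ is $y$-positive for every $y\in\Pi(N)$ such that $\gamma(y)=0$.
\end{prop}
\begin{proof}
Let $w\in N$ be non-zero and homogeneous. By Proposition \ref{prop:polyhedron}(3), after rescaling $\gamma$ there is a monomial $u$ of weight $\gamma$ which is free on $w$. Let $p$ be its degree.

We claim that $u$ is injective on $X$. Suppose $uv=0$ for a homogeneous $v\neq0$. Since $N$ is the socle, $\cU v$ contains $N$. So $w=bv$ with $b\in F_{c'}^\beta$ for some $\beta$ and $c'$. By \eqref{eqn:slow} and Lemma \ref{lem:AR}, for large $n$ we have
\[
u^nw\in F^{\beta+n\gamma}_{n(p-1)+c'}\,v\subseteq F_{n(p-1)+c'+c}\,w\subseteq F_{<np}\,w.
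\]
This contradicts freeness and proves the claim.

Now let $v\in X_\nu$ be non-zero. By Lemma \ref{lem:AR} and the claim, $u^nv$ is a non-zero vector of $N$ for large $n$. Its weight $\nu+n\gamma$ has the same value at $y$ as $\nu$. Since $N$ is $y$-positive, so is $X$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:locality}
Let $X$ be a graded module of finite length with simple head $M$. Then $\Pi(M)\cap\Pi(N)\neq\emptyset$ for every composition factor $N$ of $X$.
\end{thm}
\begin{proof}
Suppose $\Pi(M)\cap\Pi(N)=\emptyset$. Both sets are non-empty rational polyhedra, so there is a rational linear function $\xi$ with $\sup_{\Pi(M)}\xi<\inf_{\Pi(N)}\xi$. Let $c$ be the largest of the numbers $\inf_{\Pi(N')}\xi$, where $N'$ runs over the composition factors of $X$. Then $c$ is finite and rational.

Call $N'$ \emph{extremal} if its infimum equals $c$, and set $\gamma=c-\xi$. The function $\gamma$ has maximum $0$ on the polyhedron of an extremal factor. It takes a positive value on the polyhedron of every other factor, and it is positive on all of $\Pi(M)$.

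Let $X'$ be a quotient of $X$ of minimal length among those having an extremal composition factor. No proper quotient of $X'$ has such a factor. So every simple submodule of $X'$ is extremal, and there is only one, say $N'$. Moreover, $X'/N'$ has no extremal factor.

Choose $y\in\Pi(N')$ with $\gamma(y)=0$. By Proposition \ref{prop:key}, $X'$ is $y$-positive. But $M$ is a quotient of $X'$, so $y\in\Pi(M)$. This is impossible because $\gamma>0$ on $\Pi(M)$.
\end{proof}

\begin{cor}\label{cor:ext}
Let $M$ and $N$ be simple weight modules. If $\Pi(M)\cap\Pi(N)=\emptyset$, then $\Ext^1(M,N)=0$ in the category of weight modules. Otherwise, for any $x\in\Pi(M)\cap\Pi(N)$, every extension of $M$ by $N$ is lower bounded for $L(0)-x(0)$.
\end{cor}
\begin{proof}
A non-split extension of $M$ by $N$ has simple head $M$. The second assertion is clear.
\end{proof}

\section{Detailed structure of \texorpdfstring{$\cO_V$}{OV} for quasi-lisse algebras}\label{sec:quasi-lisse}

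In this section $V$ is a simple self-contragredient quasi-lisse vertex operator algebra, with $\ft$ as before.

\subsection{The size of the polyhedra}

Locality gives finiteness only once we bound the polyhedra. Note that $V$ is a simple graded module over itself and that $0\in\Pi(V)$. Let $C$ be the recession cone of $\Pi(V)$.

\begin{prop}\label{prop:size}
The cone $C$ is a linear subspace of $E$. For every simple graded module $N$, the recession cone of $\Pi(N)$ is $C$, and
\begin{equation}\label{eqn:size}
x-y\in2\,\Pi(V)\qquad\text{for all }x,y\in\Pi(N).
\end{equation}
\end{prop}
\begin{proof}
Fix a non-zero homogeneous $w\in N$ and $x,y\in\Pi(N)$. There is a $c\geq0$ such that $w$ is killed by every mode whose weight exceeds $c$ at $x$ or at $y$.

Let $b\in V_{(\Delta)}$ be non-zero of $\ft$-weight $\alpha$, with $\Delta>0$. The invariant bilinear form on $V$ is non-degenerate. So there is a vector $b'$ of $\ft$-weight $-\alpha$ and conformal weight $\Delta'\leq\Delta$ such that $b'_{(\Delta+\Delta'-1)}b=\vac$. By \eqref{eqn:comm}, the vector $[b'(m),b(-m)]w$ depends polynomially on $m\in\Delta+\ZZ$, and its leading term is a non-zero multiple of $m^{\Delta+\Delta'-1}w$. So it vanishes for at most $2\Delta-1$ values of $m$.

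On the other hand, both $b(-m)$ and $b'(m)$ kill $w$ when $\alpha(y)+c<m<\alpha(x)-c$. This interval must therefore have length at most $2\Delta$, so
\[
\alpha\Big(\frac{x-y}{2}\Big)-\Delta\leq c .
\]
Since $c$ is independent of $b$, this proves \eqref{eqn:size}. It follows that if $\xi$ is in the recession cone of $\Pi(N)$, then both $\xi$ and $-\xi$ are in $C$. Taking $N=V$ shows that $C$ is a subspace.

It remains to show that $\Pi(N)$ is stable under translation by $C$. By Proposition \ref{prop:polyhedron}(2), it is enough to show that if $\alpha_i$ does not vanish on $C$, then no mode of $a=a^i$ is free on $w$.

The same proposition applied to $V$ shows that no mode of $a$ is free on $\vac$. Thus $a_{(-1)}^m\vac\in F_{<m\Delta_i}\vac$ for some $m$. By Lemma \ref{lem:span}, with annihilation operators ordered to the right, this vector is a linear combination of normally ordered products of degree less than $m\Delta_i$. So its modes send $w$ into $F_{<m\Delta_i}w$. This says that the Laurent series $\sum_na(n)z^{-n}$ with coefficients in $R_w$ has zero $m$th power. Reducing modulo each prime ideal of $R_w$, we see that all its coefficients are nilpotent.
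\end{proof}

\subsection{Simple modules and composition factors}

\begin{lem}\label{lem:region}
\leavevmode
\begin{enumerate}
\item If a simple graded module $N$ has support in the region \eqref{eqn:region}, then $\Pi(N)$ meets the convex hull $K$ of $x_1,\dots,x_l$.
\item A graded module generated by one homogeneous vector has support in some region.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\Pi(N)$ does not meet $K$, there is a rational affine function $\gamma$ which is positive on $K$ and has maximum $0$ on $\Pi(N)$. By Proposition \ref{prop:polyhedron}(3), the support of $N$ contains an infinite progression in the direction $\gamma$. Such a progression eventually leaves the region.

(2) Let $v$ be the generator, and choose an integer $n_0\geq0$ such that $a^i(n)v=0$ for all $i$ and all $n>n_0$. Consider systems of inequalities $\alpha_i(x)\leq c_i$, with $i$ in a subset of $\{1,\dots,s\}$ and rational $c_i\geq-n_0$. By Hoffman's bound \cite{Ho}, there is an integer $D$ such that every solvable system of this kind has a rational solution with $|\alpha_j(x)|\leq D$ for all $j$.

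Let $S_0$ be the finite set of generating modes $a^i(n)$ with $-D\leq n\leq n_0$. Call a subset $S\subseteq S_0$ free if the product of its elements is free on $v$. If $S$ is free, then every monomial in the elements of $S$ is non-zero in $R_v$. So no sum of their weights is a positive constant, by condition (2) in the definition of a graded module. By Farkas' lemma, there is then a rational point $x_S$ at which all modes in $S$ are non-positive, and we may take $|\alpha_j(x_S)|\leq D$ for all $j$. The modes $a^j(n)$ with $n<-D$ are also non-positive at $x_S$.

Choose $m$ such that the $m$th power of the product of each non-free subset is zero in $R_v$. Given a monomial that is non-zero in $R_v$, the modes of $S_0$ which occur in it with exponent at least $m$ form a free subset $S$. The value at $x_S$ of the weight of the monomial is then bounded above, independently of the monomial.
\end{proof}

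\begin{prop}\label{prop:finite-simples}
Fix a compact set $K\subseteq E$ and a coset of $\Gamma$. Up to isomorphism, only finitely many simple weight modules $N$ have support in this coset and satisfy $\Pi(N)\cap K\neq\emptyset$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:size}, $\Pi(N)$ is stable under $C$ and lies in $K+2\,\Pi(V)$, which is bounded modulo $C$. It is cut out by hyperplanes of the arrangement that are parallel to $C$. So there are finitely many possibilities for it, and we may fix $\Pi(N)=\Pi$. Choose a face $F$ of the arrangement which is relatively open in $\Pi$.

For $y\in F$, Lemma \ref{lem:span} and simplicity show that the top space of $N$ at $y$ is spanned by the homogeneous vectors killed by all generating modes that are positive at $y$. This space $N^F$ therefore does not depend on $y\in F$. If $y$ is rational, then $N^F$ is a simple $A_y$-module, so its weights $\nu$ satisfy $-\nu(y)\in\cE_y$ by Proposition \ref{prop:zhu}. We apply this to finitely many rational points of $F$ that affinely span $\Pi$. It follows that the common restriction to $\Pi$ of the weights of $N^F$ lies in a finite set independent of $N$.

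Let $\Gamma_\Pi\subseteq\Gamma$ be the lattice of functions vanishing on $\Pi$, and let $\Phi$ be as in Proposition \ref{prop:polyhedron}. By Farkas' lemma, every element of $\Gamma_\Pi$ is a non-negative rational combination of elements of $\Phi\cap\Gamma_\Pi$. So the monoid generated by $\Phi\cap\Gamma_\Pi$ is a subgroup $\Gamma'$ of finite index in $\Gamma_\Pi$. There are finitely many possibilities for $\Gamma'$, since only finitely many generating modes vanish on $\Pi$. By Proposition \ref{prop:polyhedron}(1), the support of $N^F$ is stable under $\Gamma'$.

Hence there is a finite set of weights, independent of $N$, which contains a weight $\nu$ of $N^F$. Let $\mu$ be the linear part of $\nu$, and fix a rational $y\in F$. By Section \ref{subsec:zhu}, $N$ is determined by the finite-dimensional simple $A_{y,\mu}$-module $N_\nu$. Proposition \ref{prop:zhu} leaves finitely many choices for this module.
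\end{proof}

\begin{thm}\label{thm:finite}
Every object of $\cO_V$ has finite length. For each simple weight module $M$, there is a finite set $\mathcal{S}(M)$ of simple modules which contains the composition factors of every object of $\cO_V$ with head $M$.
\end{thm}
\begin{proof}
Let $X$ be a weight module generated by a homogeneous vector. By Lemma \ref{lem:region} and Proposition \ref{prop:finite-simples}, its simple subquotients fall into finitely many isomorphism classes. Choose one weight for each class. Every non-zero subquotient of $X$ has a simple subquotient, so it is non-zero in one of these weights. The length of $X$ is thus at most the total dimension of the chosen weight spaces. This proves the first assertion.

By Proposition \ref{prop:size}, $\Pi(M)=K+C$ for some compact $K$. Suppose $X$ has head $M$. Then $X$ is supported on the same coset as $M$. By Theorem \ref{thm:locality}, the polyhedron of each composition factor of $X$ meets $K+C$. Being stable under $C$, it meets $K$. Now apply Proposition \ref{prop:finite-simples}.
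\end{proof}

\subsection{Projective covers}

Theorem \ref{thm:finite} limits which simple modules can occur in a module with given head. We still have to bound their multiplicities.

\begin{defi}
An algebra has \emph{property} (F) if it has a smallest two-sided ideal of finite codimension. Equivalently, its cyclic finite-dimensional modules have bounded dimension.
\end{defi}

Property (F) passes to quotients. We also have:

\begin{lem}\label{lem:glue}
Let $B$ be a Noetherian algebra, and let $I_1,\dots,I_l$ be ideals, not necessarily distinct, such that $I_1\cdots I_l=0$. If each $B/I_j$ has property {\rm(F)}, then so does $B$.
\end{lem}
\begin{proof}
Let $J_j$ be the smallest ideal of finite codimension containing $I_j$. If $J$ is any ideal of finite codimension, then $J_j\subseteq I_j+J$ for all $j$, so $J_1\cdots J_l\subseteq J$. The product $J_1\cdots J_l$ has finite codimension because $B$ is Noetherian.
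\end{proof}

\begin{lem}\label{lem:positive}
Fix a rational point $x$, and assume that $A_{x,\mu}$ has property {\rm(F)} for all $\mu$. Fix also $e\in\RR$ and weights $\nu$, $\nu'$. Consider graded modules $X$ with finite-dimensional components, generated by one vector $v\in X_\nu$, all of whose weights have real part at most $e$ at $x$. Then $\dim X_{\nu'}$ is bounded independently of $X$.
\end{lem}
\begin{proof}
We may assume that $d=e-\re\nu(x)$ is a non-negative element of the discrete group $\{\gamma(x)\mid\gamma\in\Gamma\}$, and we use induction on $d$. If $d=0$, then $X_\nu$ is a cyclic finite-dimensional $A_{x,\mu}$-module, where $\mu$ is the linear part of $\nu$. Its dimension is bounded, and Lemma \ref{lem:noeth} then bounds $\dim X_{\nu'}$.

If $d>0$, let $m_1,\dots,m_t$ be the finitely many monomials in modes positive at $x$ whose weights have value $d$ at $x$. The case $d=0$ applies to each submodule $\cU m_iv$. By Lemma \ref{lem:span}, the sum of these submodules contains every component of $X$ whose weight has real part $e$ at $x$. So the induction hypothesis applies to the quotient of $X$ by this sum.
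\end{proof}

The next proposition passes from lower-bounded modules to modules that are not lower bounded for any Hamiltonian.

\begin{prop}\label{prop:F}
Assume that $A_{x,\mu}$ has property {\rm(F)} for all rational $x$ and all $\mu$. Then $B=B(\Sigma,\nu)$ has property {\rm(F)} for every region $\Sigma$ and every $\nu\in\Sigma$.
\end{prop}
\begin{proof}
Let $K$ be the convex hull of the points defining $\Sigma$. It meets finitely many faces of the arrangement. Choose a rational point of $K$ in each of these faces, and call the chosen points $y_1,\dots,y_l$. Every simple $B$-module is $N_\nu$ for some simple graded module $N$ with support in $\Sigma$. By Lemma \ref{lem:region}(1) and Proposition \ref{prop:polyhedron}(2), $N$ is $y_j$-positive for some $j$.

We first bound the weights of $N$ at $y_j$ independently of $N$. The central element $\zeta=L(0)+\nu(0)$ of $B$ acts on $N_\nu$ by a scalar $c$, and so the endomorphism $\zeta$ acts on all of $N$ by $c$. If $\nu'$ is a weight of the top space at $y_j$, then $H_{y_j}$ acts on that space by $c-\nu'(y_j)$. Hence
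\begin{equation}\label{eqn:top}
c-\nu'(y_j)\in\cE_{y_j}.
\end{equation}
Since $\nu'\in\nu+\Gamma$, the scalar $c$ lies in a countable set independent of $N$. For every $c'$ outside this set, $\zeta-c'$ lies in no maximal left ideal of $B$, so it is invertible. These uncountably many inverses are linearly dependent, because $B$ has countable dimension. Thus $\zeta$ is algebraic, and only finitely many values of $c$ occur. Now \eqref{eqn:top} gives a constant $e$, independent of $N$, such that the weights of $N$ have real part at most $e$ at $y_j$.

Let $Q^j\subseteq Q=Q(\Sigma,\nu)$ be the submodule generated by the components whose weights have real part greater than $e$ at $y_j$. It is stable under the right action of $B$, so $I_j=Q^j_\nu$ is a two-sided ideal. We have just shown that every simple $B$-module is killed by some $I_j$. So $I_1\cdots I_l$ lies in the Jacobson radical, and it is nilpotent by Lemma \ref{lem:noeth}.

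Let $Y$ be a cyclic finite-dimensional $B/I_j$-module. Then $(Q/Q^j)\otimes_BY$ has $\nu$-component $Y$, and all its components are finite dimensional by Lemma \ref{lem:noeth}. Lemma \ref{lem:positive} applies to this module and bounds $\dim Y$. Thus each $B/I_j$ has property (F), and Lemma \ref{lem:glue} completes the proof.
\end{proof}

\begin{thm}\label{thm:criterion}
For a simple self-contragredient quasi-lisse vertex operator algebra $V$, the following are equivalent:
\begin{enumerate}
\item Every simple weight module has a projective cover in $\cO_V$.
\item The algebra $A_{x,\mu}$ has property {\rm(F)} for all rational $x\in E$ and all $\mu\in\ft^*$.
\end{enumerate}
When these hold, the projective cover $P_M$ of a simple module $M$ has finite length. Each composition factor $N$ of $P_M$ satisfies $\Pi(N)\cap\Pi(M)\neq\emptyset$ and $\Pi(N)\subseteq\Pi(M)+2\,\Pi(V)$. Moreover, $M$ has an injective hull in $\cO_V$.
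\end{thm}
\begin{proof}
Assume (2), and let $M$ be simple. Each member of the finite set $\mathcal{S}(M)$ of Theorem \ref{thm:finite} is $x$-positive for some rational $x$. So there is a region $\Sigma$ which contains the support of every object of $\cO_V$ with head $M$. Fix a weight $\nu$ of $M$, and form $Q$ and $B$ for the pair $(\Sigma,\nu)$. By Proposition \ref{prop:F}, $B$ has a smallest ideal $J$ of finite codimension.

The cyclic graded module $\overline{Q}=Q\otimes_B(B/J)$ has finite-dimensional components by Lemma \ref{lem:noeth}. The endomorphism $\zeta$ of $\overline{Q}$ satisfies a non-zero polynomial, so its generalized kernel $Q^0$ is a direct summand. This summand is an object of $\cO_V$.

If $X$ is a weight module with support in $\Sigma$, then $J$ kills the finite-dimensional space $X_\nu$. Therefore $\Hom(Q^0,X)\cong X_\nu$. Thus $Q^0$ is projective in the subcategory of $\cO_V$ consisting of modules with support in $\Sigma$, and it maps onto $M$. Since $Q^0$ has finite length, it has a direct summand $P_M$ with head $M$.

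We check that $P_M$ is projective in all of $\cO_V$. Let $N$ be simple, and suppose $0\to N\to X\to P_M\to0$ does not split. Then $X$ has head $M$, so its support lies in $\Sigma$. But then the sequence splits, a contradiction. So $\Ext^1(P_M,N)=0$ for every simple $N$. Since all objects of $\cO_V$ have finite length, $P_M$ is projective. This proves (1).

Conversely, assume (1), and let $Y$ be a cyclic finite-dimensional $A_{x,\mu}$-module. The eigenvalues of $H_x$ on $Y$ lie in the finite set $\cE_x$, so to bound $\dim Y$ we may assume that there is only one. Choose $\nu$ with linear part $\mu$ such that this eigenvalue is $-\nu(x)$. By Section \ref{subsec:zhu} and Lemma \ref{lem:noeth}, $Y$ is the $\nu$-component of an $x$-positive weight module $X$ generated by one vector of weight $\nu$.

A simple module $M$ occurs in the head of $X$ at most $\dim M_\nu$ times, and by Proposition \ref{prop:finite-simples} only finitely many $M$ can occur. So $X$ is a quotient of a fixed finite direct sum of modules $P_M$. This bounds $\dim Y$ and proves (2).

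The assertions on composition factors follow from Theorem \ref{thm:locality} and \eqref{eqn:size}. Finally, taking contragredients is a duality on weight modules of finite length, so it turns projective covers into injective hulls.
\end{proof}

\section{Projective covers for quasi-lisse \texorpdfstring{$W$}{W}-algebras}\label{sec:W}

\subsection{Torus reductions of finite \texorpdfstring{$W$}{W}-algebras}

Let $\fl$ be a reductive Lie algebra, $f\in\fl$ a nilpotent element, and $U(\fl,f)$ the finite $W$-algebra. Its center receives a map from the center $Z(\fl)$ of $U(\fl)$. For a maximal ideal $\chi$ of $Z(\fl)$, write $\cA=U(\fl,f)/\chi U(\fl,f)$.

We have $\gr\cA=\CC[S]$, where $S$ is the intersection of the Slodowy slice at $f$ with the nilpotent cone. The Springer resolution restricts to a conical symplectic resolution $\rho\colon(\widetilde S,\omega)\to S$, and $\cA$ is the algebra of global sections of a filtered quantization of $\widetilde S$ \cite{Gi}. Let $T$ be a torus centralizing an $\mathfrak{sl}_2$-triple through $f$, with Lie algebra $\ft$. It acts on $\cA$ with a quantum moment map $\ft\to\cA$, whose symbol is the moment map $\Psi\colon S\to\ft^*$.

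We use the following theorem of Losev \cite[Section 1 and Appendix]{Lo}. Consider the algebra of global sections of a filtered quantization of a conical symplectic resolution. A finitely-generated module over it has finite length if the preimage of its associated variety in the resolution is isotropic.

\begin{prop}\label{prop:finiteW}
For every $\mu\in\ft^*$, the algebra $\cA_\mu=\cA^T/(h-\mu(h)\mid h\in\ft)$ has property {\rm(F)}.
\end{prop}
\begin{proof}
Write $\ft_\mu=\{h-\mu(h)\mid h\in\ft\}$, and consider the $\cA$-bimodule
\[
\mathcal{K}=(\cA/\cA\ft_\mu)\otimes_{\cA_\mu}(\cA/\ft_\mu\cA).
\]
The subspace on which $\ft$ acts by $\mu$ from both sides is $\cA_\mu$. The sub-bimodule generated by an ideal $I\subseteq\cA_\mu$ meets this subspace in exactly $I$. So it is enough to show that $\mathcal{K}$ has finite length, since then $\cA_\mu$ satisfies the descending chain condition on ideals.

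The generator $1\otimes1$ of $\mathcal{K}$ is killed by $\ft_\mu$ on both sides and commutes with $\cA^T$. So the associated variety of $\mathcal{K}$ lies in
\[
Z=\{(z,z')\in\Psi^{-1}(0)\times\Psi^{-1}(0)\mid z\text{ and }z'\text{ have the same image in }S/\!/T\}.
\]
The algebra $\cA\otimes\cA^{\mathrm{op}}$ comes from a quantization of $\widetilde S\times\widetilde S$ with the form $(\omega,-\omega)$. By Losev's theorem, it suffices to prove the following: if $W$ is a smooth irreducible variety and $p,p'\colon W\to\widetilde S$ are maps such that $(\rho p,\rho p')$ takes values in $Z$, then $p^*\omega=p'^*\omega$. In proving this we may shrink $W$ and pass to finite covers.

Embed $S$ equivariantly in a representation of $T$. After shrinking $W$, the set of non-zero weight coordinates of $\rho p(w)$ is independent of $w$. Then there is a single cocharacter $\lambda$ of $T$ such that $\lim_{t\to0}\lambda(t)\rho p(w)$ exists and has closed orbit for all $w$. Since $\rho$ is proper, after shrinking $W$ again the map $(t,w)\mapsto\lambda(t)p(w)$ extends to $\CC\times W$. The pull-back of $\omega$ to $\{t\}\times W$ equals $p^*\omega$ for $t\neq0$, and hence also for $t=0$. So we may replace $p$ by its limit, and assume that every $\rho p(w)$ has closed orbit. We treat $p'$ in the same way.

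Each fiber of $S\to S/\!/T$ contains a unique closed orbit. After shrinking and passing to a cover, we thus have $\rho p'=\tau\cdot\rho p$ for a map $\tau\colon W\to T$. The moment map vanishes along $p$, so $(\tau\cdot p)^*\omega=p^*\omega$. We may therefore assume $\rho p=\rho p'$. Now $p^*\omega=p'^*\omega$ because the Steinberg variety is isotropic \cite[Section 3.3]{CG}.
\end{proof}

\subsection{Affine \texorpdfstring{$W$}{W}-algebras}

Let $\fg$ be a simple Lie algebra, $\{e,2x_f,f\}$ an $\mathfrak{sl}_2$-triple (possibly zero), and $k\neq-h^\vee$. Let $\cW^k(\fg,f)$ be the universal $W$-algebra for the Dynkin grading, and $\cW_k(\fg,f)$ its simple quotient.

This algebra is strongly finitely generated and of CFT type, and its weight-one fields come from the centralizer of the triple \cite{KW}. These fields are primary, so $\cW_k(\fg,f)$ is self-contragredient \cite{Li}, \cite[Section 6]{AvE}. Let $\ft$ be the Lie algebra of any torus in the centralizer of the triple, for example a maximal one.

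The twisted Zhu algebras of $\cW^k(\fg,f)$ are finite $W$-algebras, because the Zhu functor commutes with BRST reduction. This is due to De Sole and Kac \cite{DK}, and to Genra \cite{Ge} for general twists. In our notation, for rational $x\in E$ there is a $\ft$-equivariant filtered isomorphism
\begin{equation}\label{eqn:zhuW}
A_x\big(\cW^k(\fg,f)\big)\cong U(\fl_x,f),
\end{equation}
where $\fl_x$ is the reductive subalgebra of $\fg$ fixed by $e^{2\pi i\ad(x_f-x)}$. It contains the triple and $\ft$. Under \eqref{eqn:zhuW}, the zero-modes $h(0)$ correspond to the quantum moment map, up to a central shift.

\begin{thm}\label{thm:W}
Suppose $V=\cW_k(\fg,f)$ is quasi-lisse. Then every simple weight $V$-module $M$ has a projective cover and an injective hull in $\cO_V$, both of finite length. The polyhedron of each of their composition factors meets $\Pi(M)$.
\end{thm}
\begin{proof}
Let $x\in E$ be rational. By \eqref{eqn:zhuW}, $A_x=A_x(V)$ is a quotient of $U(\fl_x,f)$. It is Noetherian of countable dimension, so its Jacobson radical is nilpotent. By Proposition \ref{prop:zhu} it has finitely many primitive ideals, and each of these contains the image of a maximal ideal of $Z(\fl_x)$. So there are maximal ideals $\chi_1,\dots,\chi_l$ of $Z(\fl_x)$, not necessarily distinct, whose product maps to zero in $A_x$.

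For each $\mu$, the algebra $A_{x,\mu}/\chi_jA_{x,\mu}$ is a quotient of one of the algebras in Proposition \ref{prop:finiteW}, so it has property (F). By Lemma \ref{lem:glue}, $A_{x,\mu}$ has property (F). Now Theorem \ref{thm:criterion} gives the result. The assertion on composition factors of the injective hull follows by duality, since the polyhedron of a contragredient module is the negative of the original one.
\end{proof}

\subsection{Some special cases}

\subsubsection{Admissible levels}
If $k$ is admissible, then the associated variety of $L_k(\fg)$ is the closure of a nilpotent orbit $\mathbb{O}_k$. For $f\in\overline{\mathbb{O}}_k$, the associated variety of $\cW_k(\fg,f)$ lies in the intersection of $\overline{\mathbb{O}}_k$ with the Slodowy slice \cite{Ar}. So $\cW_k(\fg,f)$ is quasi-lisse \cite{AK}, and we obtain:

\begin{cor}
Let $k$ be admissible and $f\in\overline{\mathbb{O}}_k$. Then the category of finitely-generated weight $\cW_k(\fg,f)$-modules has enough projectives and enough injectives, and all its objects have finite length.
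\end{cor}

For $f=0$ this includes \cite[Conjecture 1.1(1)]{ACK}. The definition of weight module in \cite{ACK} omits our lower bound on conformal weights in each $\ft$-weight space, but as noted there, this bound is automatic for $k\neq0$ by \cite[Proposition 3.5]{AKR}.

\subsubsection{Non-admissible levels}
Theorem \ref{thm:W} also applies to the algebras $L_{-h^\vee/6-1}(\fg)$ for $\fg$ of type $D_4$, $E_6$, $E_7$ or $E_8$, whose associated varieties are minimal nilpotent orbit closures \cite{AM}. In particular it applies to $L_{-2}(\mathfrak{so}_8)$, which has non-semisimple highest-weight modules \cite{KR}.

\subsubsection{Grading-restricted modules}
Take $\ft=0$. Then weight modules are grading-restricted generalized modules, and there are finitely many simple ones by Proposition \ref{prop:zhu}. So for every quasi-lisse $\cW_k(\fg,f)$, the finitely-generated grading-restricted generalized modules form a finite abelian category, as they do for a $C_2$-cofinite algebra.

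\subsubsection{The algebras \texorpdfstring{$\mathcal{B}_p$}{Bp}}
We compare our results with the projective covers found in \cite{CMY}. Identify $E$ with $\RR$ so that the simple current generating $\mathcal{B}_p$ has $\ft$-weight $1$. The conformal weight formulas in \cite[Section 4.2]{CMY} give
\[
\Pi\big(\cW_s^{(\ell)}\big)=\Big[\ell-\frac{p-s}{2},\ \ell+\frac{p-s}{2}\Big],\qquad\Pi\big(\cE^{(\ell)}_{\overline\lambda}\big)=\{\ell\}.
\]
By \cite[Section 5.1]{CMY}, the projective cover of $\cW_s^{(\ell)}$ for $s<p$ has the composition factors $\cW_s^{(\ell)}$ (twice) and $\cW_{p-s}^{(\ell\pm p/2)}$. The intervals of the last two modules touch $\Pi(\cW_s^{(\ell)})$ exactly at its two endpoints, as Theorem \ref{thm:locality} allows.

The three intervals have no common point, so this projective cover is not lower bounded for any Hamiltonian. Thus the pairwise intersections in Theorem \ref{thm:locality} cannot be replaced by a common intersection of all the polyhedra.

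\end{document}
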